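# The infection time of Froböse bootstrap percolation by induction on rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartarsky and Teixeira determined the first two terms of the logarithm of the infection time in Froböse bootstrap percolation with density $p\to0$, up to an error of $p^{-1/3}\log^2(1/p)$. We give a short self-contained proof, which also reduces the error to $O(p^{-1/4}\log^2(1/p))$. The difficult half of the theorem is obtained by checking that one explicit function is a supersolution of a recursion on rectangles. This requires no comparison with a local model, no hierarchies and no spectral estimates. The second-order constant arises as $\pi$ times the largest root of the matching polynomial of the four-cycle.

## 1 Introduction

### 1.1 Background

Bootstrap percolation is a family of monotone cellular automata going back to Chalupa, Leath and Reich [4]. We study the rule of Froböse [6] on $\mathbb Z^2$. At time $0$ the infected sites form a random set $A$, which contains each site independently with probability $p$. At each later step, every $2\times2$ block of sites with three infections has its fourth site infected, and infection is permanent. Let $\tau$ be the time at which the origin is infected.

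The methods of Aizenman and Lebowitz [1] show that $\log\tau$ has order $1/p$, and Holroyd's hierarchies [14] give $p\log\tau\to\pi^2/6$ in probability. For the related two-neighbour rule, the next term was shown to have order $p^{-1/2}$ through the works [7, 9, 10]. Local models, in which only one droplet may grow, were studied in [8, 3]. The second-order constant was identified by Hartarsky and Teixeira [11, Theorem 1.2]. With
$$\mu=\sqrt{2+\sqrt2},$$
they proved that
$$\lim_{p\to0}\mathbb P\left(\left|\log\tau-\frac{\pi^2}{6p}+\frac{\pi\mu}{\sqrt p}\right|<\frac{\log^2(1/p)}{p^{1/3}}\right)=1.\tag{1}$$

Their proof, the only one we know of, has three stages. The model is first compared with its local version, by a case analysis resting on Holroyd's bounds, large deviation estimates and correlation inequalities. Local growth is then encoded by a Markov chain with 28 types of transition. Finally, this chain is analysed by coarse-graining. For the lower bound on $\tau$, the last stage involves excluding elongated rectangles, solving a perturbed variational problem and bounding powers of a perturbed matrix.

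### 1.2 Results

We prove the following strengthening of (1).

**Theorem 1.1.** *There is an absolute constant $C$ such that*
$$\lim_{p\to0}\mathbb P\left(\left|\log\tau-\frac{\pi^2}{6p}+\frac{\pi\mu}{\sqrt p}\right|\le\frac{C\log^2(1/p)}{p^{1/4}}\right)=1.$$

The exponent $1/4$ is the one predicted for the third term in [11, Section 8.1]. We neither use nor reprove the locality and two-neighbour theorems of that paper (its Theorems 1.1 and 1.3). Beyond elementary facts, we use only Hoeffding's inequality.

The simplification has three sources.

* **One rectangle suffices.** We follow a single rectangle, which may absorb any filled rectangle no longer than itself. By a deterministic lemma, this loses nothing.
* **Absorbed rectangles are cheap to control.** Filling a rectangle forces a random bipartite graph to be connected. The resulting product bound holds at all scales and aspect ratios.
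* **There is an explicit supersolution.** The probability that the rectangle becomes large satisfies a simple recursion, and we bound it by induction. A quadratic term in the exponent deals with all aspect ratios at once.

Several ingredients come from earlier work. Following the larger of two merging rectangles is an idea of [1]. Keeping track of empty buffers around a rectangle, and locating a second rectangle at one of its corners, comes from [10, 11]. The bipartite graph is noted in [11, Section 2.4], and our bound on its connectivity copies an argument of Biskup, Chayes and Smith [2, Lemmas 3.2 and 3.3], who give its earlier history. Section 5 streamlines the path count of [11, Section 5], with concentration added to improve the error. The quadratic term is suggested by the exact differential form in [11, Lemma 5.4]. For inductive bounds of a similar spirit in enumeration, see [5].

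### 1.3 Organisation

Section 2 contains preliminaries. Section 3 reduces Theorem 1.1 to estimating one growth probability, and Section 4 derives the recursion it satisfies. Sections 5 and 6 prove the estimates giving the upper and lower bounds on $\tau$ respectively. Section 7 mentions two questions.

## 2 Preliminaries

### 2.1 Rectangles process

A *rectangle* is a product of two non-empty finite integer intervals. If $S$ has $a$ columns and $b$ rows, its *dimensions* are $(a,b)$, and we set
$$m(S)=(a+b)/2,\qquad \operatorname{long}(S)=\max(a,b).$$
Two rectangles *touch* if their graph distance is at most 1. The smallest rectangle containing $S$ and $T$ is denoted by $S\vee T$.

Let $[X]$ be the set eventually infected from $X$. If $X$ is finite and connected, then $[X]$ is the smallest rectangle containing $X$. A union of pairwise non-touching rectangles infects nothing new. So for any finite $X$, we obtain $[X]$ by starting from the single sites of $X$ and repeatedly replacing two touching rectangles $S,T$ by $S\vee T$. Each rectangle $R$ appearing in this *rectangles process* satisfies $[X\cap R]=R$.

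Suppose that $S$ and $T$ touch and have dimensions $(a,b)$ and $(s,t)$. Their projections on at least one axis intersect, so $S\vee T$ is contained in a rectangle of dimensions
$$(a+s',b+t')\quad\text{for some }(s',t')\in\{(s-1,t),(s,t-1)\}.\tag{2}$$

We call $R$ *internally filled* if $[A\cap R]=R$, and write $u(s,t)$ for the probability of this event when $R$ has dimensions $(s,t)$. A set is *occupied* if it meets $A$, and *empty* otherwise.

### 2.2 Constants and asymptotic notation

Throughout, $p$ is small enough and implicit constants are absolute. Set
$$q=-\log(1-p),\quad m_0=\lceil q^{-1/4}\rceil,\quad L=\left\lfloor\frac3{4q}\log\frac1q\right\rfloor,\quad \Delta=q^{-1/4}\log^2\frac1q .$$
Note that $p\le q$, $1/q=1/p+O(1)$ and $q^{3/4}\le e^{-qL}\le2q^{3/4}$. For $x>0$ define
$$\rho(x)=1-e^{-qx},\qquad r(x)=\frac{\rho(x)}q,\qquad \nu(x)=\frac q{e^{qx}-1}=\frac{e^{-qx}}{r(x)}.$$
A set of $k$ sites is occupied with probability $\rho(k)$. We have
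$$(\log\rho)'=\nu,\quad(\log\nu)'=-\frac1r,\quad\frac1r=q+\nu,\quad0<r'\le1,\quad x\nu\le1,\quad x^2\nu\le r,\tag{3}$$
the last inequality being $z^2\le e^z-2+e^{-z}$ at $z=qx$. In particular, $\log\rho$ is concave, and $r(x)\to\infty$ uniformly over $x\ge m_0$. Also, increasing $x$ by $h$ changes $\rho$, $r$ and $\nu$ by factors $e^{O(h/r(x))}$.

Finally, let
$$\Psi(x)=-\int_0^x\left(\log\rho+\mu\sqrt\nu\right),\qquad\Gamma=\Psi(\infty)=\frac{\pi^2}{6q}-\frac{\pi\mu}{\sqrt q}.$$
Here we used $-\int_0^\infty\log(1-e^{-z})\,dz=\pi^2/6$ and $\int_0^\infty(e^z-1)^{-1/2}dz=\pi$. From $e^{-qL}\le2q^{3/4}$ and $1/r\le q+1/x$ we get
$$\Psi(m_0)=O(\Delta),\qquad\Psi(x)=\Gamma+O(\Delta)\ \text{ for }x\ge L,\qquad\int_0^{3L}r^{-3/4}=O\left(q^{-1/4}\log\frac1q\right).\tag{4}$$

### 2.3 An a priori bound

**Lemma 2.1** (Connectivity bound). *Every row and column of an internally filled rectangle is occupied. Moreover, for both choices of $(s',t')$ in (2),*
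$$u(s,t)\le\rho(t)^{s'}\rho(s)^{t'}.$$

*Proof.* Form the bipartite graph whose vertices are the columns and rows of the rectangle, and whose edges are its infected sites. A newly infected site closes a four-cycle, so it does not change the components. If the rectangle is internally filled, the initial graph is therefore connected. This gives the first claim.

Now replace each potential edge by two opposite arcs, each open independently with probability $p$. A search from a fixed root only tests pairs consisting of a reached and an unreached vertex, and tests each pair at most once. Hence the set reached has the same law in the directed and undirected graphs.

To reach everything in the directed graph, each vertex other than the root needs an open incoming arc. These events are independent, with probability $\rho(t)$ for a column and $\rho(s)$ for a row. Taking the root to be a column or a row gives the two bounds. ∎

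## 3 Reduction to one growing rectangle

### 3.1 Stuck rectangles

**Definition 3.1.** A rectangle $S$ is *stuck* if there is no rectangle $T$ touching $S$ such that
$$\operatorname{long}(T)\le\operatorname{long}(S)\qquad\text{and}\qquad[(A\cap T)\setminus S]=T.$$
Let $\mathcal E(S)$ be the event that no stuck rectangle $S'\supset S$ has $m(S')<L$.

The event $\mathcal E(S)$ is increasing in $A$ and depends only on $A\setminus S$. It always occurs if $m(S)\ge L$, and $\mathcal E(S)\subset\mathcal E(S')$ whenever $S\subset S'$.

**Lemma 3.2** (Absorption). *Let $S$ be stuck. If $T$ is internally filled, touches $S$ and satisfies $\operatorname{long}(T)\le\operatorname{long}(S)$, then $T\subset S$.*

*Proof.* The rectangles process for $(A\cap T)\setminus S$ ends with pairwise non-touching rectangles inside $T$. None of them touches $S$, because $S$ is stuck. Their union with $S$ thus infects nothing new. It contains $A\cap T$, so it contains $T$. Since $S$ is a connected component of this union and $S\cup T$ is connected, $T\subset S$. ∎

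Let $S_0$ be a square of side $m_0$ and let $w_*=\mathbb P(\mathcal E(S_0))$. Sections 4–6 prove the following.

**Proposition 3.3** (Growth probability). $\ w_*=\exp(-2\Gamma+O(\Delta))$.

### 3.2 Deducing Theorem 1.1

It suffices to show that $\log\tau=\Gamma+O(\Delta)$ with high probability. Below, $C$ is a large constant and $Q=[-N,N]^2\cap\mathbb Z^2$.

*Lower bound.* Take $N=\lfloor e^{\Gamma-C\Delta}\rfloor$. Since $\mathbb P(\mathcal E(\{x\}))\le w_*$, with high probability every site of $Q$ lies in a stuck rectangle with $m<L$.

The same is then true of every rectangle in the rectangles process for $A\cap Q$. Indeed, when two rectangles merge, a stuck rectangle containing the longer one also contains the other, by Lemma 3.2.

If $\tau\le N$, then $0\in[A\cap Q]$. So the origin lies in an internally filled rectangle with $m<L$. Let $s\le t$ be its side lengths.

If $t\le m_0$, there is an infection within distance $2m_0$ of the origin, which has probability $O(m_0^2p)=o(1)$. If $t>m_0$, Lemma 2.1 gives
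$$u(s,t)\le\rho(s)^t\le\exp(-te^{-qs})\le\exp(-q^{-1/4}/e).$$
The last inequality is immediate for $s\le1/q$. For $s>1/q$ it follows from $t>1/q$ and $s\le L$. There are $O(L^4)$ such rectangles containing the origin, so $\mathbb P(\tau\le N)\to0$.

*Upper bound.* Suppose that $\mathcal E(S_0)$ occurs and that the bottom row and left column of $S_0$ lie in $A$. This has probability at least $p^{2m_0}w_*$, and $S_0$ is then internally filled.

An internally filled $S\supset S_0$ with $m(S)<L$ is not stuck, so we may replace it by a larger internally filled rectangle $S\vee T$. This at most triples $m$. Iterating, we find an internally filled rectangle containing $S_0$ with $L\le m<3L$. There are $O(L^4)$ candidates, so
$$u(a,b)\ge e^{-2\Gamma-O(\Delta)}\quad\text{for some }a\le b\text{ with }L\le b<6L.$$

We have $u(s+1,t)\ge\rho(t)u(s,t)$, and likewise for rows. Add columns until the rectangle is a square, then add columns and rows alternately. With $M=\lceil q^{-3}\rceil$, this gives
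$$u(M,M)\ge u(a,b)\,\rho(L)^{6L}\prod_{k\ge L}\rho(k)^2\ge e^{-2\Gamma-O(\Delta)}.$$

Take $N=\lceil e^{\Gamma+C\Delta}\rceil$. The box $Q$ contains at least $(N/M)^2$ disjoint squares of side $M$, so with high probability one of them is internally filled. Since $N^2e^{-qM}\to0$, with high probability every horizontal or vertical segment of $M$ sites in $Q$ is occupied.

On these events, a square of side $M$ is infected by time $M^2$. It can then advance by one line within $Q$, in any direction, every $M$ steps. Hence $\tau\le M^2+2NM$, as required. ∎

## 4 The growth recursion

### 4.1 Buffers

Label the right, top, left and bottom sides of a rectangle by the elements of $D=\{1,2,3,4\}$, in this order. Write $i\sim j$ if sides $i$ and $j$ are perpendicular. For $B\subset D$, we abbreviate $B\cup\{i\}$ and $B\setminus\{j\}$ to $B+i$ and $B-j$.

Let $S+i$ be the rectangle obtained by moving side $i$ of $S$ outwards by one, and define $S+J$ similarly for $J\subset D$. The segment $(S+i)\setminus S$ is *buffer $i$* of $S$. The four sites of $S+D$ lying neither in $S$ nor in a buffer are the *corners* of $S$.

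By Lemma 3.2 applied to a single site, a stuck rectangle containing $S$ contains all infections in the buffers of $S$. Therefore
$$\mathcal E(S)\text{ and }\mathcal E(S+i)\text{ are equivalent when buffer }i\text{ of }S\text{ is occupied.}\tag{5}$$

For $B\subset D$, set
$$w(S,B)=\mathbb P\big(\mathcal E(S)\mid\text{buffer $j$ of $S$ is empty for all }j\in B\big).$$
This is invariant under the symmetries of the lattice, and $w(S,\varnothing)$ is non-decreasing in the dimensions of $S$.

**Lemma 4.1** (Examining a buffer). *Let $i\notin B$ and let $k$ be the length of buffer $i$ of $S$. Then*
$$w(S,B)=e^{-qk}w(S,B+i)+\rho(k)w^+,\qquad w^+=\sum_{J\subset B}\alpha_J\,w(S+i+J,B\setminus J),$$
*and $w^+\ge w(S,B+i)$. The coefficients satisfy $0\le\alpha_J\le6p^{|J|}$, as well as:*

* *$(1-p)^2p^{|J|}\le\alpha_J\le p^{|J|}$ if $J=\varnothing$, or if $J=\{j\}$ with $j\sim i$;*
* *$\alpha_{\{j\}}=0$ if $j\not\sim i$.*

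*Proof.* Condition on the buffers $B$ of $S$ being empty, and let $w^+$ be the conditional probability of $\mathcal E(S+i)$. This event contains $\mathcal E(S)$ and is independent of buffer $i$. Together with (5), this gives the first identity and the inequality.

Now start from $S+i$. While the current rectangle has an occupied buffer on a side in $B$ which has not yet been moved, move that side. Moving a side can only lengthen the other buffers, so the set $\mathcal J$ of moved sides does not depend on the order. Let $\alpha_J$ be the conditional probability that $\mathcal J=J$.

The event $\{\mathcal J=J\}$, together with the conditioning, is the intersection of an event determined inside $S+i+J$ and the event that the buffers $B\setminus J$ of $S+i+J$ are empty. By (5), we obtain the formula for $w^+$.

The buffers $B$ of $S$ are empty, so each move absorbs a new infected corner of $S$. Hence $\alpha_J\le\binom4{|J|}p^{|J|}$. A first move of side $j$ requires $j\sim i$ and the corner between $i$ and $j$ to be infected. Stopping after zero moves or one move requires at most two other corners to be healthy. ∎

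**Lemma 4.2** (Four empty buffers). *If $m(S)<L$, then*
$$w(S,D)\le\sum_Tu(s,t)\,w(S\vee T,\varnothing).$$
*The sum is over rectangles $T$ which touch $S$, contain a corner of $S$, and have dimensions $(s,t)$ with $2\le s,t\le\operatorname{long}(S)$.*

*Proof.* Suppose that $\mathcal E(S)$ occurs and all buffers are empty. As $S$ is not stuck, there is a rectangle $T$ as in Definition 3.1. It is internally filled, touches $S$ and is not contained in $S$. So it contains a site $x$ of some buffer.

The site $x$ is healthy, while its row and column in $T$ are occupied. Thus $s,t\ge2$. One of these two lines runs along the empty buffer, so it must extend beyond the buffer and contain a corner.

Hence, for some $T$ in the sum, $T$ is internally filled and $\mathcal E(S\vee T)$ occurs. Both events are increasing, so removing the conditioning can only increase the probability of their intersection. They depend on disjoint sets of sites, and a union bound concludes the proof. ∎

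### 4.2 The constant $\mu$

Define $v(B)$ for $B\subset D$ as follows.

| $B$ | $\varnothing$ | one side | two perpendicular sides | two opposite sides | three sides | $D$ |
|---|---|---|---|---|---|---|
| $v(B)$ | $1$ | $\mu$ | $\mu^2-1$ | $\mu^2$ | $\mu^3-2\mu$ | $\mu^4-4\mu^2+2=0$ |

Then $1\le v(B)\le4$ for $B\ne D$. One checks from the table that, for every $i\notin B$,
$$\mu\,v(B)=v(B+i)+\sum_{j\in B,\ j\sim i}v(B-j).\tag{6}$$
In fact, $v(B)$ is the matching polynomial of the subgraph of the four-cycle induced by $B$, evaluated at $\mu$, and (6) is the recursion of Heilmann and Lieb [12].

### 4.3 The potential

When a rectangle $S$ is fixed, we write $m=m(S)$, and $\rho,r,\nu$ without an argument are evaluated at $m$. For $S$ of dimensions $(a,b)$, set
$$G(S)=\exp\left(-2\int_0^m\log\rho(x)\,dx+\frac{\nu\,(a-b)^2}4\right).$$
The quadratic term compensates for the first-order difference between $\log\rho(a)$ and $\log\rho(b)$.

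**Lemma 4.3** (One step). *Let $m\ge m_0$ and let buffer $i$ of $S$ have length $k$. Put $d=k-m$ and $\kappa=\nu d^2/(2r)$. Then $\nu|d|\le1$, $\kappa\le1/2$ and*
$$\frac{G(S+i)}{G(S)}=\frac1\rho\exp\big(-\nu d-\kappa+O(1/r)\big).$$

*Proof.* The first two claims follow from $|d|\le m$ and (3). Passing to $S+i$ increases $m$ by $1/2$, so the integral term increases by $-\log\rho+O(1/r)$. The quadratic term changes from $\nu d^2$ to
$$\nu\left(1-\frac1{2r}+O(r^{-2})\right)\left(d-\frac12\right)^2=\nu d^2-\nu d-\kappa+O(1/r).\qquad∎$$

## 5 Upper bound

In this section we prove $w_*\ge e^{-2\Gamma-O(\Delta)}$, which was used to bound $\tau$ from above. For $S$ of dimensions $(s,t)$, write $w_j(s,t)=w(S,\{1,\dots,j\})$, so that $w_0(s,t)=w(S,\varnothing)$.

### 5.1 Reduction to a coarse step

**Proposition 5.1** (Coarse step). *Let $m_0\le a\le L$ be an integer and let $\ell=\lceil r(a)^{3/4}\rceil$. Then*
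$$w_0(a,a)\ge q^{O(1)}e^{2\Psi(a)-2\Psi(a+\ell)}\,w_0(a+\ell,a+\ell).$$

Apply this repeatedly, starting from $a=m_0$, until the side length is at least $L$ and so $w_0=1$. Each interval $[a,a+\ell]$ contributes at least $1/2$ to the integral in (4). There are therefore $O(q^{-1/4}\log(1/q))$ steps. The product telescopes, and (4) gives the desired bound.

### 5.2 Proof of Proposition 5.1

Apply Lemma 4.1 with $B=\{1,\dots,j\}$ and $i=j+1$, keeping only the terms with $|J|\le1$. Since $\{2,3\}$ is the mirror image of $\{1,2\}$, for $0\le j\le3$ we get
$$w_j(s,t)\ge e^{-qk}w_{j+1}(s,t)+(1-p)^2\rho(k)\Big(w_j(s^+,t^+)+c_j\,p\,w_{j-1}(s+1,t+1)\Big).\tag{7}$$
Here $(c_0,c_1,c_2,c_3)=(0,1,1,2)$. For even $j$ we have $k=t$ and $(s^+,t^+)=(s+1,t)$. For odd $j$ we have $k=s$ and $(s^+,t^+)=(s,t+1)$. Using only the last term $j$ times, and then monotonicity, gives
$$w_j(s,t)\ge q^{O(1)}w_0(s,t)\qquad(0\le j\le3).\tag{8}$$

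In this proof, set
$$r=r(a),\qquad\nu_*=\nu(a+\ell),\qquad x=\mu\ell\sqrt{\nu_*},\qquad K=\lceil x\rceil+1.$$
Then $x\ge q$, $K=O(r^{1/4})$, $K^2=o(\ell)$ and $q\ell=o(1)$. On $[a,a+\ell]$, the functions $r(\cdot)$ and $\nu(\cdot)$ vary by factors $1+O(\ell/r)$.

**Step 1: expanding (7).** A *staircase* is an up-right lattice path from $(a,a)$ to $(a+\ell,a+\ell)$ made of $2K$ straight runs, each of length at least 2. The runs are alternately horizontal and vertical, and the first is horizontal. The *weight* $W(\gamma)$ of a staircase $\gamma$ is the product over its steps of $\rho(k)$, where $k$ is the coordinate unchanged by the step.

A *labelling* gives the runs labels in $\{0,1,2,3\}$, starting with $0$ and changing by $\pm1$ at each turn. Its *multiplicity* is the product of $c_j$ over the turns of type $j\to j-1$. Put $v_j=v(\{1,\dots,j\})$. By (6), $\mu v_j=v_{j+1}+c_jv_{j-1}$, with $v_0=1$ and $v_4=0$. So the multiplicities, each multiplied by $v_j$ for the final label $j$, sum to $\mu^{2K-1}$. The total multiplicity is thus at least $\mu^{2K-1}/4$.

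Iterate (7) from $w_0(a,a)$, stopping once the two dimensions sum to at least $2(a+\ell)$. Each labelled staircase selects a different term of this expansion:

* at a turn where the label rises, take the first term of (7);
* at a turn where it falls, take the third term, which covers the steps just before and just after the turn;
* for every other step, take the second term.

No step is used twice, since runs have length at least 2.

Compared with $W(\gamma)$, a rise contributes a factor of at least $e^{-q(a+\ell)}$, and a fall contributes at least $c_j\,p/\rho(a+\ell)$. There are at most $K+1$ rises and at most $K$ falls. Moreover, $e^{-q(a+\ell)}\ge q$ and
$$\frac{p\,e^{-q(a+\ell)}}{\rho(a+\ell)}=\frac pq\,\nu_*.$$
Both $(p/q)^K$ and $(1-p)^{4\ell}$ tend to 1. Summing over labellings and using (8) at the endpoint, we obtain
$$w_0(a,a)\ge q^{O(1)}(\mu^2\nu_*)^K\,w_0(a+\ell,a+\ell)\sum_\gamma W(\gamma).\tag{9}$$

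**Step 2: many staircases stay near the diagonal.** Hoeffding's inequality [13, Theorems 1 and 4] states that if $X$ is a uniformly random $k$-subset of an $n$-set and $Y$ is a fixed subset, then
$$\mathbb P\left(\Big||X\cap Y|-\frac{k|Y|}n\Big|\ge\delta\right)\le2e^{-2\delta^2/k}.$$

Encode the horizontal run lengths $n_1,\dots,n_K$ by the numbers $x_h=n_1+\dots+n_h-h$ for $1\le h<K$. These form an arbitrary $(K-1)$-subset of $\{1,\dots,\ell'\}$, where $\ell'=\ell-K-1$. Apply Hoeffding's inequality to every initial segment $Y$, with $\delta=\sqrt{K\log(1/q)}$. At least half of the subsets then satisfy $|h-(K-1)x_h/\ell'|<\delta$ for all $h$. For these,
$$n_1+\dots+n_h=h\ell/K+O(\ell\delta/K)\qquad(0\le h\le K).$$

The same applies to the vertical runs. Since $K^2=o(\ell)$, at least
$$\frac14\binom{\ell-K-1}{K-1}^2\ge q^{O(1)}\left(\frac{\ell^K}{K!}\right)^2\tag{10}$$
staircases stay within distance $O(\ell\delta/K)$ of the diagonal.

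**Step 3: their weight.** Along such a staircase, the quantity $\kappa$ of Lemma 4.3 satisfies
$$\kappa=O\left(\frac{\nu_*\ell^2\log(1/q)}{rK}\right)=O\left(\frac{\log(1/q)}\ell\right),$$
because $K\ge\ell\sqrt{\nu_*}$, $\nu_*\le1/r$ and $\ell^2=O(r^{3/2})$. Taylor's formula and (3) give $\log\rho(k)=\log\rho(m)+\nu(m)d+O(\kappa)$. So by Lemma 4.3, each step has
$$\rho(k)\frac{G(S+i)}{G(S)}=\exp\left(O\left(\frac{\log(1/q)}\ell\right)\right).$$
There are $2\ell$ steps, and the quadratic term of $G$ vanishes at both ends. Hence
$$W(\gamma)\ge q^{O(1)}\exp\left(2\int_a^{a+\ell}\log\rho\right).\tag{11}$$

By Stirling's formula, $x^K/K!\ge q^{O(1)}e^x$. Also,
$$x=\mu\int_a^{a+\ell}\sqrt\nu+O(\ell^2r^{-3/2})=\mu\int_a^{a+\ell}\sqrt\nu+O(1).$$
Substituting (10) and (11) into (9) proves the proposition. ∎

## 6 Lower bound

It remains to prove $w_*\le e^{-2\Gamma+O(\Delta)}$, which was used to bound $\tau$ from below. We return to the convention that $\rho,r,\nu$ are evaluated at $m=m(S)$.

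### 6.1 The supersolution

Define
$$\theta=\mu\sqrt\nu+r^{-3/4},\qquad y=\frac1{r\sqrt\nu},\qquad U(S)=G(S)\exp\left(-2\int_0^m\theta(x)\,dx\right),$$
$$V(S,B)=\begin{cases}U(S)\,y^{|B|}\,v(B)&B\ne D,\\ U(S)\,r^{-5/2}&B=D.\end{cases}$$
The term $r^{-3/4}$ in $\theta$ is slack, which will absorb errors. The factor $y$ balances the costs of gaining and losing an empty buffer:
$$e^{-qm}y=\sqrt\nu,\qquad\frac p{\rho y}\le\sqrt\nu,\qquad y\ge r^{-1/2}.\tag{12}$$
Let $Z$ be the maximum of $1/V(S,B)$ over all $B\subset D$ and all $S$ with $L\le m\le3L$.

**Proposition 6.1** (Supersolution). *If $m_0\le m(S)\le3L$, then $w(S,B)\le Z\,V(S,B)$ for all $B\subset D$.*

Since $y\ge r^{-1/2}$ and $r\le1/q$, we have $V(S,B)\ge q^{5/2}U(S)$. Furthermore,
$$\log U(S)=2\Psi(m)-2\int_0^mr^{-3/4}+\frac{\nu\,(a-b)^2}4.$$
So (4) gives $Z\le e^{-2\Gamma+O(\Delta)}$ and $U(S_0)\le e^{O(\Delta)}$. Proposition 6.1 then yields $w_*\le Z\,U(S_0)\le e^{-2\Gamma+O(\Delta)}$. This completes the proof of Proposition 3.3, and so of Theorem 1.1.

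### 6.2 Proof of Proposition 6.1

In the notation of Lemma 4.3, for $m\ge m_0$ we have
$$\frac{U(S+i)}{U(S)}=\frac1\rho\exp\big(-\nu d-\kappa-\theta+O(1/r)\big).\tag{13}$$
Recall that $\nu|d|\le1$ and that $r$ is large. By concavity, $\rho(k)\le\rho e^{\nu d}$. Therefore
$$\frac{U(S+i)}{U(S)}\le\frac3\rho\qquad\text{and}\qquad\rho(k)\frac{U(S+i)}{U(S)}\le\exp\left(-\tfrac12r^{-3/4}\right).\tag{14}$$

We use downward induction on $m$ and, for fixed $m$, on $|B|$. For $m\ge L$, the claim holds by the choice of $Z$. Assume that $m<L$.

**Case 1** (Four empty buffers). Let $B=D$. By symmetry, assume that $S$ has dimensions $(a,b)$ with $a\le b$.

Fix $T$ as in Lemma 4.2, and let $n=s+t-1\ge3$. Let $S'\supset S\vee T$ have dimensions $(a+s',b+t')$ as in (2), so that $s'+t'=n$. As $m<m(S')\le3L$, the induction hypothesis gives
$$w(S\vee T,\varnothing)\le w(S',\varnothing)\le Z\,U(S').$$
We bound $u(s,t)U(S')/U(S)$ in two ways, each time using $u(s,t)\le\rho(t)^{s'}\rho(s)^{t'}$ from Lemma 2.1.

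First, $u(s,t)\le(qn)^n$, so the first inequality in (14) gives the bound $(3n/r)^n$.

Second, pass from $S$ to $S'$ by adding $s'$ columns and then $t'$ rows. The columns have length $b\ge t$ and the rows have length $a+s'\ge s$. So $u(s,t)$ is at most the product of the factors $\rho(k)$ over these $n$ steps. Along the way $r(\cdot)\le r+n$, and the second inequality in (14) gives the bound $\exp(-\frac n2(r+n)^{-3/4})$.

Each $T$ contains a corner of $S$, so there are at most $4n^3$ rectangles $T$ for a given $n$. Use the first bound for $n\le r/6$ and the second for $n>r/6$. This gives
$$\frac{w(S,D)}{Z\,U(S)}\le\sum_{3\le n\le r/6}4n^3\left(\frac{3n}r\right)^32^{3-n}+\sum_{n>r/6}4n^3e^{-n^{1/4}/9}=O(r^{-3}).$$
As $r$ is large, the right-hand side is at most $r^{-5/2}$, as required.

**Case 2** (An unexamined buffer). Let $B\ne D$, choose any $i\notin B$, and let $k,d,\kappa$ be as in Lemma 4.3. Set
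$$\beta=e^{-qm}\max(1-qd,0)\le e^{-qk}.$$
Then $\beta\le e^{-qm}(1+q|d|)$ and $1-\beta\le\rho(1+\nu d)\le\rho e^{\nu d}$. Since $w^+\ge w(S,B+i)$ in Lemma 4.1, replacing $e^{-qk}$ by $\beta$ there can only increase the result. Thus
$$w(S,B)\le\beta\,w(S,B+i)+\rho e^{\nu d}\sum_{J\subset B}\alpha_J\,w(S+i+J,B\setminus J).\tag{15}$$
Apply the induction hypothesis to each term on the right, and divide by $Z\,U(S)y^{|B|}$.

If $B+i\ne D$, then by (12) the first term becomes at most
$$\sqrt\nu\,(1+q|d|)\,v(B+i).$$
If $B+i=D$, it becomes at most $e^{-qm}(1+qm)r^{-5/2}y^{-3}\le1/r$.

For the term indexed by $J$, apply (13) first to side $i$ and then to the at most three sides in $J$. These steps change $m$ and $|d|$ by $O(1)$, and $y$ by a factor $e^{O(1/r)}$. The term is therefore at most
$$\alpha_J(\rho y)^{-|J|}\,v(B\setminus J)\exp\big(-\kappa-\theta+|J|\nu|d|+O(1/r)\big).$$
By (12), $\nu|d|\le1$ and the bounds on $\alpha_J$, this is at most

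* $e^{-\kappa-\theta}v(B)+O(1/r)$ if $J=\varnothing$;
* $\sqrt\nu\,v(B-j)\big(1+O(\nu|d|+1/r)\big)$ if $J=\{j\}$ with $j\sim i$;
* $O(\nu)$ if $|J|\ge2$.

The remaining terms vanish. We add these bounds, using (6), $q+\nu=1/r$ and $v(B)\ge1$. Since $\sqrt\nu\,|d|/r=\sqrt{2\kappa/r}$, the result is
$$\frac{w(S,B)}{Z\,V(S,B)}\le e^{-\kappa-\theta}+\mu\sqrt\nu+O\left(\sqrt{\kappa/r}+1/r\right).$$

Now $\kappa\le1/2$ and $\theta=O(r^{-1/2})$, so
$$e^{-\kappa-\theta}\le1-\theta-\kappa/3+O(1/r).$$
By the inequality of arithmetic and geometric means, the error $O(\sqrt{\kappa/r})$ is at most $\kappa/3+O(1/r)$. Recalling that $\theta=\mu\sqrt\nu+r^{-3/4}$, we conclude that
$$\frac{w(S,B)}{Z\,V(S,B)}\le1-r^{-3/4}+O(1/r)\le1.\qquad∎$$

## 7 Outlook

Theorem 1.1 bounds the third term but does not determine it. In Case 2, the gain $\kappa$ from leaving the diagonal is used only to absorb errors. Does retaining it give a term of exact order $p^{-1/4}$, as predicted in [11]?

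Lemma 2.1 is specific to the Froböse rule. Is there an equally simple substitute for the two-neighbour rule, which would allow a similar induction for that model?
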